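\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Stable phase interfaces for arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength\parskip{5pt}

\begin{abstract}
We study energy-bounded sequences of stable critical points of the van der Waals--Cahn--Hilliard functionals when the potential is an arbitrary non-negative $C^2$ function. We prove that each transition between neighbouring wells has its own limit-interface, which is an integral varifold. Whenever the total limit varifold is stationary, this interface is an embedded smooth stable minimal hypersurface away from a closed set of co-dimension at least $7$.

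Stationarity cannot be omitted. For bounded sequences it is automatic under a mild condition which holds for every real analytic potential. The full conclusion of the Tonegawa--Wickramasekera theorem, previously known for two non-degenerate wells, then holds for any number of wells of any degeneracy, although the limit need not be a multiple of an integral varifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ ($n\geq2$) be a bounded domain and let $W\geq0$ be a function on $\R$. In the van der Waals--Cahn--Hilliard theory (\cite{CH}), a substance whose pure phases are the zeros, or \emph{wells}, of $W$ is described by the energy
\begin{equation}\label{energy}
E_\e(u)=\int_\Om\frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e}\,dx .
\end{equation}
A function of bounded energy passes from one well to the next in a region whose volume is of order $\e$. We are concerned with the regularity of the limit of these regions as $\e\to0^+$.

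For a double-well potential, L.~Modica (\cite{Mod87}) and P.~Sternberg (\cite{Ste}) showed that the limit-interface of minimizers is area minimizing. J.~Hutchinson and Y.~Tonegawa (\cite{HT}) showed that critical points give, after division by the surface tension, a stationary integral varifold, and Tonegawa (\cite{Ton}) proved that stability passes to this limit. Using the regularity theory of \cite{Wic}, Tonegawa and N.~Wickramasekera (\cite{TW}) then obtained the following theorem. \emph{If $W\in C^3$ has two non-degenerate wells and one further critical point, then the limit-interface of a bounded, energy-bounded sequence of stable critical points is an embedded smooth stable minimal hypersurface away from a closed set of dimension at most $n-8$.}

This theorem has since been extended to bounded Morse index (\cite{Gua}) and studied up to the boundary (\cite{LPS}). After the work in \cite{WW,CM,FS}, Liu, Luo, Wang, Wei, Wei and Wu (\cite{LLW}) proved that for $n\leq10$ the transition layers split into smooth sheets near a flat limit. For $n\leq7$, stable entire solutions have been classified without an energy bound (\cite{OAI,GJL}). All of these results are for two non-degenerate wells.

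Here we remove the structural hypotheses on the potential. Let $W\geq0$ be any $C^2$ function. We prove (Theorem~\ref{main}) that \emph{each component $I$ of $\{W>0\}$ has its own limit-interface $S_I$, which is an integral varifold, and if the total limit varifold $V$ is stationary, then every finite sum of the $S_I$ is an embedded smooth stable minimal hypersurface away from a closed set of dimension at most $n-8$.} The wells may be degenerate, may fill intervals, and may form a Cantor set. Some hypothesis such as stationarity is needed, since for a suitable smooth $W$ the limit is a piece of a round sphere. We also prove (Theorem~\ref{finite}) that \emph{if the solutions are uniformly bounded and $W\leq C|W'|$ near the wells, for instance if $W$ is real analytic, then $V$ is stationary and the conclusion of \cite{TW} holds for $V$ itself.} This covers triple-well and periodic potentials.

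The argument of \cite{TW} does not apply as it stands, because \cite{Wic} requires integer multiplicities. With three wells there are two surface tensions, in general incommensurable, and {\it a priori} layers of the two kinds could merge, branch and push on one another. Only the total varifold inherits the first and second variation formulas. We show that each $S_I$ inherits them as well.

There are three steps. First, the curvature estimate which follows from stability allows us to apply Allard's compactness theorem to a single level set. This gives $S_I$. Second, we deduce that $S_I$ is stationary from the locality of mean curvature, in the spirit of R.~Sch\"atzle (\cite{Sch}) and using a theorem of U.~Menne (\cite{Men}). Third, we slice by two-dimensional planes, an idea taken from \cite{TW}, to show that $S_I$ has no junctions and that the rest of $V$ does not cross it. Stability of $S_I$ then follows from a barrier argument in integral form. This last argument is modelled on the maximum principle of \cite{SW} and on the stability of limit leaves of minimal laminations (\cite{MPR}).

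Two questions are not settled here. We keep the energy bound. Also, when $W$ has infinitely many wells, part of the energy can be carried by an unbounded number of ever weaker layers (Section~\ref{examples}). Theorem~\ref{main} holds in the presence of this part, but it does not assert that this part is regular.

\section{Hypotheses and statement of the results}

We assume:
\begin{itemize}
\item[(A1)] $W\in C^2(\R)$ and $W\geq0$.
\item[(A2)] $\e_i\to0^+$, $u_i\in C^2(\Om)$ and $E_{\e_i}(u_i)\leq c_1$.
\item[(A3)] $\e_i^2\Delta u_i=W'(u_i)$ in $\Om$, and
\[
\int_\Om\e_i|\nabla\phi|^2+\frac{W''(u_i)}{\e_i}\phi^2\,dx\geq0\quad\text{for all }\phi\in C^1_c(\Om).
\]
\end{itemize}
A \emph{gap} is a component $I$ of $\{W>0\}$. Its surface tension is $\sigma_I=\int_I\sqrt{2W}\,dt$.

We use the terminology of \cite{Allard,Simon} for varifolds. Let $G(\Om)$ be the set of pairs $(x,T)$, where $x\in\Om$ and $T$ is a hyperplane through the origin, identified with the orthogonal projection onto it. For a varifold $S$, $\reg S$ is the set of points of $\spt\|S\|$ near which $\spt\|S\|$ is an embedded smooth hypersurface, and $\sing S=\spt\|S\|\setminus\reg S$. The multiplicity one varifold of a hypersurface $M$ is $|M|$. Set
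\[
\rho_i=\e_i|\nabla u_i|^2,\qquad p_i=\frac{W(u_i)}{\e_i}-\frac{\e_i|\nabla u_i|^2}{2},
\]
and, where $\nabla u_i\neq0$,
\[
\nu_i=\frac{\nabla u_i}{|\nabla u_i|},\qquad P_i=\mathbf I-\nu_i\otimes\nu_i,\qquad \bB_i=|\nabla\nu_i|.
\]
A function $\phi$ on $G(\Om)$ which appears in an integral over a subset of $\Om$ is evaluated at $(x,P_i(x))$, and products with $\rho_i$ are taken to be zero where $\nabla u_i=0$. The varifold associated with $u_i$ is
\[
V_i(\phi)=\int_\Om\phi\,\rho_i\,dx .
\]
By (A2), a subsequence of $\{V_i\}$ converges. We say that a varifold $S$ is \emph{optimally regular} if $\reg S$ is a stable minimal hypersurface, and $\sing S$ is empty if $n\leq7$, is discrete if $n=8$, and has $\Hm^{n-8+\gamma}$ measure zero for each $\gamma>0$ if $n\geq9$.

\begin{thm}\label{main}
Assume {\rm(A1)--(A3)} and let $V_i\to V$. After passing to a subsequence, there is an integral varifold $S_I$ for each gap $I$ such that
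\begin{equation}\label{level}
\lim_{i\to\infty}\int_\Om\eta(u_i)\,\phi\,\rho_i\,dx=S_I(\phi)\int_I\eta\sqrt{2W}\,dt
\end{equation}
for all $\eta\in C_c(I)$ and $\phi\in C_c(G(\Om))$. In particular, for some varifold $V_0$,
\begin{equation}\label{decomp}
V=V_0+\sum_I\sigma_IS_I .
\end{equation}
If $V$ is stationary, then $V_0$ and all the $S_I$ are stationary, and the sum of any finitely many of the $S_I$ is optimally regular.
\end{thm}

Here $S_I=0$ if $\sigma_I=\infty$. The second theorem uses the following condition on $W$.
\begin{itemize}
\item[(A4)] For each $L>0$ there is $\delta_0>0$ such that $|W'(t)|\geq\delta_0W(t)$ whenever $|t|\leq L$ and $W(t)\leq\delta_0$.
\end{itemize}

\begin{thm}\label{finite}
Assume {\rm(A1)--(A4)} and $\sup_\Om|u_i|\leq c_2$, and let $V_i\to V$. Then:
\begin{itemize}
\item[(1)] $p_i\to0$ in $L^1_{\rm loc}(\Om)$, $V_0=0$, and only finitely many $S_I$ are non-zero.
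\item[(2)] $V$ is stationary and optimally regular. On each component of $\reg V$ its density is a linear combination of the $\sigma_I$ with non-negative integer coefficients.
\item[(3)] For all small $s>0$, the sets $\{W(u_i)\geq s\}$ converge to $\spt\|V\|$ locally in Hausdorff distance.
\end{itemize}
\end{thm}

\noindent{\bf Remarks:} {\bf(1)} Condition (A4) holds if $W$ is real analytic. It also holds if the wells are isolated and $W$ is convex near each of them. Thus Theorem~\ref{finite} contains \cite[Theorem~2.1]{TW}.

\noindent{\bf(2)} Theorem~\ref{main} needs no uniform bound on $u_i$. In Theorem~\ref{finite} this bound holds automatically on compact subsets if $W(t)>0$ and $tW'(t)\geq0$ for $|t|\geq L$, as is the case in \cite{TW}. Indeed, $v=(|u_i|-L)^+$ is then subharmonic, $\int|\nabla v|^2\leq C/\e_i$, and $v=0$ outside a set of measure $C\e_i$. Hence $v\leq C\e_i^{-1/2}$ locally. By the mean value inequality, the supremum of $v$ over a ball is at least halved when the radius is decreased by $C\e_i^{1/n}$. Iterating, $v\to0$ locally uniformly.

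We now recall the known results which we need. Stability enters only through the first of them. It is proved by testing (A3) with $|\nabla u_i|\phi$; note that $u_i\in W^{3,q}_{\rm loc}$ for all finite $q$.

\begin{lemma}[\cite{SZ,PT}]\label{SZ}
For $\phi\in C^1_c(\Om)$, $\ \int\bB_i^2\phi^2\rho_i\,dx\leq\int|\nabla\phi|^2\rho_i\,dx$.
\end{lemma}

\begin{thm}[\cite{Men}]\label{menne}
Let $S$ be an integral $(n-1)$-varifold with locally bounded first variation. Then countably many $C^2$ hypersurfaces cover $\|S\|$-almost all of $\Om$, and $\|S\|$-a.e.\ on each of them the generalized mean curvature of $S$ equals that of the hypersurface.
\end{thm}

\begin{thm}[\cite{Mod85,Mod89,CGS}]\label{modica}
If {\rm(A1)} holds and $v$ is a bounded solution of $\Delta v=W'(v)$ on $\R^n$, then $R^{1-n}\int_{B_R}\frac12|\nabla v|^2+W(v)\,dx$ is non-decreasing in $R$.
\end{thm}

From now on we often omit the index $i$. The letter $U$ denotes a ball with closure in $\Om$, and constants are independent of $i$. Put $H=\dv\nu$ and $\bk=\nabla_\nu\nu$, so that $|H|+|\bk|\leq C\bB$. We write $\dv_P$ for the divergence along the level sets of $u$. The gradient bound for $p$ in the next lemma appears in \cite{Ton,TW}.

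\begin{lemma}\label{basic}
{\rm(a)} $\nabla p=\rho(H\nu-\bk)$, and $\delta V_i(X)=\int\nabla p\cdot X\,dx$ for $X\in C_c^1(\Om;\R^n)$.

{\rm(b)} If $Y\in C^1_c(G(\Om);\R^n)$ and $Y(x,T)\in T$, then $\rho Y\in C^1_c(\Om;\R^n)$ and
\[
\dv(\rho Y)=\rho(\dv_PY+\bk\cdot Y),\qquad|\dv(\rho Y)|\leq C_Y(1+\bB)\rho .
\]

{\rm(c)} $\{p_i\}$ is bounded in $W^{1,1}(U)$, and $\int_{U\cap\{u_i\in K\}}|p_i|\,dx\to0$ for each compact $K\subset\{W>0\}$.
\end{lemma}

\begin{proof}
By the equation, $\nabla p=\e(\Delta u\,\nabla u-\nabla^2u\,\nabla u)=-\dv(\rho P)$. Since $|\nabla u|H=\Delta u-\nabla^2u(\nu,\nu)$ and $|\nabla u|\bk=P\nabla^2u\,\nu$, this gives (a).

In (b), $\rho Y$ is a $C^1$ function of $(x,\nabla u)$, homogeneous of degree two in $\nabla u$. As $Y\cdot\nu=0$, we have $\nabla\rho\cdot Y=2\rho\,\bk\cdot Y$ and $\dv Y=\dv_PY-\bk\cdot Y$.

For (c), $\int|p|\leq c_1$, and $\int_U|\nabla p|\leq C\int_U\bB\rho\leq C$ by Lemma~\ref{SZ}. So $p_i$ is bounded in $L^{n/(n-1)}(U)$. By (A2) the set $\{u_i\in K\}$ has measure at most $C\e_i$, and H\"older's inequality finishes the proof.
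\end{proof}

By (a) and (c), $p_i$ has a subsequential limit $p_\infty$ in $L^1_{\rm loc}$, and $\delta V(X)=-\int p_\infty\dv X\,dx$. Thus \emph{$V$ is stationary if and only if $p_\infty$ is constant}.

\section{Regularity of integral varifolds and the proofs of the main theorems}

We may assume that $n\geq3$. If $n=2$, we regard $u_i$ as a function on $\Om\times(0,1)$. The hypotheses are preserved, and each limit varifold is replaced by its product with the interval. We shall apply the following theorem.

\begin{thm}[\cite{Wic}]\label{wick}
Let $n\geq3$. An integral $(n-1)$-varifold $S$ on $\Om$ is optimally regular if it has the following properties.
\begin{itemize}
\item[(${\mathcal S}1$)] $S$ is stationary.
\item[(${\mathcal S}2$)] $\int_{\reg S}|A|^2\phi^2\,d\Hm^{n-1}\leq\int_{\reg S}|\nabla\phi|^2\,d\Hm^{n-1}$ for all $\phi\in C^1_c(\reg S)$, where $A$ is the second fundamental form of $\reg S$.
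\item[(${\mathcal S}3$)] For some $\alpha\in(0,1)$, there is no point of $\sing S$ near which $\spt\|S\|$ is a finite union of embedded $C^{1,\alpha}$ hypersurfaces-with-boundary that have a common $C^{1,\alpha}$ boundary through the point and meet only along it.
\end{itemize}
\end{thm}

The next two propositions are proved in Sections~\ref{single} and~\ref{structure} respectively. Both assume (A1)--(A3) and $V_i\to V$.

\begin{prop}\label{propA}
Along a subsequence there are integral varifolds $S_I$ satisfying \eqref{level}. If $V$ is stationary, then so is each $S_I$.
\end{prop}

\begin{prop}\label{propB}
If $V$ is stationary and $S$ is the sum of finitely many of the $S_I$, then $S$ satisfies $({\mathcal S}2)$ and $({\mathcal S}3)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Letting $\eta$ increase to $1$ on finitely many gaps in \eqref{level}, we find that $\sum_I\sigma_IS_I\leq V$. This gives \eqref{decomp}. If $V$ and the $S_I$ are stationary, then so is $V_0$. The rest follows from the two propositions and Theorem~\ref{wick}.
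\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $\delta_0$ be given by (A4) with $L=c_2+1$. A gap contained in $[-L,L]$ contains a maximum point of $W$, and at this point $W>\delta_0$. Since $W$ is Lipschitz on $[-L,L]$, there are only finitely many such gaps. Consequently only finitely many components of $\{W=0\}$ meet $[-c_2,c_2]$. By \eqref{level}, $S_I=0$ unless $I\subset[-c_2,c_2]$.

Let $Z$ be one of these components, let $a\in Z\cap[-c_2,c_2]$, and put $N_r=\{t\in[-c_2,c_2]:\dist(t,Z)\leq r\}$. By (A4), for small $r$ we have $(t-a)W'(t)\geq0$ and $|W'|\geq\delta_0W$ on $N_{2r}$. Let $\zeta$ be a cut-off function equal to $1$ on $N_r$ and to $0$ outside $N_{2r}$, with $|\zeta'|\leq1/r$. For $\kappa>0$ let
\[
F(t)=\Big(t-a+\operatorname{sign}(t-a)\min\{1,\dist(t,Z)/\kappa\}\Big)\zeta(t).
\]
Then $FW'\geq0$, $F'\geq1$ on $N_r$, and $F'\geq-C/r$ on $N_{2r}\setminus N_r$. Test the equation with $F(u)\phi$, where $0\leq\phi\in C_c^1(\Om)$, and let $\kappa\to0$. This gives
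\[
\int_{\{u\in N_r\}}\Big(\rho+\frac{|W'(u)|}{\e}\Big)\phi\,dx\leq\frac Cr\int_{\{u\in N_{2r}\setminus N_r\}}\rho\,\phi\,dx+C\sqrt\e .
\]
By \eqref{level}, the limit superior of the right hand side as $i\to\infty$ is at most $C\sup_{N_{2r}}\sqrt{W}$, with $C$ independent of $r$. Hence
\[
\lim_{r\to0}\limsup_{i\to\infty}\int_{\{u_i\in N_r\}}\Big(\rho_i+\frac{W(u_i)}{\e_i}\Big)\phi\,dx=0 .
\]
Together with \eqref{level} and Lemma~\ref{basic}(c), this proves (1). In particular $V$ is stationary and has the same support as $\sum_IS_I$. So (2) follows from Theorem~\ref{main} and the constancy theorem (\cite[\S41]{Simon}).

To prove (3), let $0<s<\delta_0$. Each gap with $S_I\neq0$ contains an interval on which $W>s$. By \eqref{level}, every point of $\spt\|V\|$ is therefore a limit of points of $\{W(u_i)\geq s\}$.

Conversely, suppose that along a subsequence $W(u_i(x_i))\geq s$ and $x_i\to x\in\Om\setminus\spt\|V\|$. Let $e_i(r)$ be $r^{1-n}$ times the energy of $u_i$ in $B_r(x_i)$. A subsequence of $u_i(x_i+\e_i\,\cdot)$ converges in $C^1_{\rm loc}$ to a bounded entire solution $v$ with $W(v(0))\geq s$. By Theorem~\ref{modica} there is $\theta>0$ such that $\lim_ie_i(R\e_i)>\theta$ for all $R\geq1$. We take $\theta$ so small that $2^{n-1}\theta<\omega_{n-1}\sigma_I$ for all gaps $I\subset[-c_2,c_2]$, where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$.

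By (1), the energy measures converge to $\|V\|$. So there is $r_0>0$ such that $e_i\to0$ locally uniformly on $(0,r_0]$. Let $r_i$ be the largest $r\leq r_0$ with $e_i(r)=\theta$. Then $r_i\to0$ and $r_i/\e_i\to\infty$. Parts (1) and (2) apply to $u_i(x_i+r_i\,\cdot)$ on $B_3$, with parameter $\e_i/r_i$. They give a limit $\tilde V=\sum\sigma_I\tilde S_I$ with
\[
\|\tilde V\|(\overline{B_1})\geq\theta,\qquad\|\tilde V\|(B_2)\leq2^{n-1}\theta .
\]
The support of some $\tilde S_I$ meets $\overline{B_1}$. The monotonicity formula for stationary integral varifolds then gives $\|\tilde V\|(B_2)\geq\omega_{n-1}\sigma_I$, a contradiction.
\end{proof}

\section{The limit-interface of a single transition}\label{single}

In this section we prove Proposition~\ref{propA}. Pass to a subsequence along which the images of $\rho_i\,dx$ under $x\mapsto(x,P_i,u_i)$ converge as Radon measures on $G(\Om)\times\R$. Then the limit on the left of \eqref{level} exists.

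Fix a gap $I$ and a compact interval $K\subset I$. Let $\delta=\frac14\min_KW$, and choose $\chi\in C^1_c((-2\delta,2\delta))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\delta,\delta]$. Put
\[
q=\e p=W(u)-\tfrac12\e^2|\nabla u|^2,\qquad D=\{u\in K,\ |q|<2\delta\}.
\]
By Lemma~\ref{basic}(a),
\begin{equation}\label{onD}
C^{-1}\leq\e|\nabla u|\leq C\quad\text{and}\quad|\nabla q|\leq C\bB\qquad\text{on }D .
\end{equation}
Since $\e\rho=2(W(u)-q)$, on $\{u\in K\}$ we have
\begin{equation}\label{compare}
\big|\rho-\chi(q)\sqrt{2W(u)}\,|\nabla u|\big|\leq C|p|,\qquad\rho\,\mathbf 1_{\{|q|\geq\delta\}}\leq C|p| .
\end{equation}
Lemma~\ref{basic}(c), Lemma~\ref{SZ} and the Cauchy--Schwarz inequality now give
\begin{equation}\label{badq}
\lim_{i\to\infty}\int_{U\cap\{u\in K,\ |q|\geq\delta\}}(1+\bB)\rho\,dx=0 .
\end{equation}

\begin{lemma}\label{integral}
There is an integral varifold $S_I$ satisfying \eqref{level}. Moreover $|\delta S_I(X)|\leq C_U\|X\|_{L^2(\|S_I\|)}$ for $X\in C^1_c(U;\R^n)$.
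\end{lemma}

\begin{proof}
For $t$ in the interior of $K$ and $\phi\in C^1_c(G(\Om))$ let
\[
L_i(t,\phi)=\int_{\{u_i=t\}}\phi\,\chi(q)\,d\Hm^{n-1}.
\]
By \eqref{onD} and the implicit function theorem, this is continuous in $t$. Let $\eta\in C^1_c(\operatorname{int}K)$. The co-area formula gives
\[
\int\eta'(t)L_i(t,\phi)\,dt=\int\nabla(\eta(u))\cdot\nu\,\phi\,\chi(q)\,dx=-\int\eta(u)\dv\big(\phi\,\chi(q)\nu\big)\,dx .
\]
By \eqref{onD}, the last integrand is bounded by $C\e(1+\bB)\rho\sup|\eta|$. So the oscillation of $L_i(\cdot,\phi)$ is at most $C_\phi\e_i$. On the other hand, by \eqref{compare} and Lemma~\ref{basic}(c),
\[
\int\eta(u)\phi\rho\,dx=\int\eta(t)\sqrt{2W(t)}\,L_i(t,\phi)\,dt+o(1).
\]
It follows that there is a varifold $S_I$ such that
\begin{equation}\label{unif}
L_i(t,\phi)\to S_I(\phi)\quad\text{uniformly in }t\in\operatorname{int}K,
\end{equation}
and that \eqref{level} holds for such $\eta$. This formula shows that $S_I$ does not depend on $K$. Hence \eqref{level} holds in general.

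By the co-area formula, \eqref{onD}, \eqref{badq} and Lemma~\ref{SZ}, we can choose $t_i\in\operatorname{int}K$ so that the $C^2$ hypersurfaces $\Gamma_i=U\cap\{u_i=t_i,\ |q|<2\delta\}$ satisfy
\[
\int_{\Gamma_i}\bB^2\,d\Hm^{n-1}\leq C,\qquad\int_{\Gamma_i\cap\{|q|\geq\delta\}}(1+\bB)\,d\Hm^{n-1}\to0 .
\]
Since $|\nabla q|\leq C\bB$, the co-area formula on $\Gamma_i$ gives $s_i\in(\delta,2\delta)$ such that the perimeter of $M_i=\Gamma_i\cap\{|q|<s_i\}$ in $\Gamma_i$ tends to zero. By \eqref{unif}, $|M_i|\to S_I$ in $U$. By the divergence theorem on $\Gamma_i$,
\[
\Big|\int_{M_i}\dv_PX\,d\Hm^{n-1}\Big|\leq C\Big(\int_{M_i}|X|^2\,d\Hm^{n-1}\Big)^{1/2}+o(1)\sup|X|
\]
for $X\in C^1_c(U;\R^n)$. Allard's compactness theorem (\cite[6.4]{Allard}) shows that $S_I$ is integral in $U$, and the estimate passes to the limit.
\end{proof}

The second fundamental form of the level sets is
\[
\bA_i(a,b)=-(\nabla_{P_ia}\nu_i\cdot b)\,\nu_i,\qquad a,b\in\R^n .
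\]
It satisfies $|\bA_i|\leq\bB_i$ and $\tr\bA_i=-H_i\nu_i$. By Lemma~\ref{SZ} and the compactness of measure-function pairs (\cite{Hut}), we may assume that the images of $\bA_i\rho_i\,dx$ and $\bk_i\rho_i\,dx$ in $G(\Om)$ converge to $\bA V$ and $\bk_\infty V$, where $\bA,\bk_\infty\in L^2_{\rm loc}(V)$. For $V$-a.e.\ $(x,T)$ we have $\bA(a,b)=\bA(Ta,Tb)\perp T$ and $\bk_\infty\in T$. Lemmas~\ref{basic}(a) and~\ref{SZ} give
\begin{gather}
\delta V(X)=-\int(\tr\bA+\bk_\infty)\cdot X\,dV,\label{firstvar}\\
\int|\bA|^2\phi^2\,dV\leq\int|\nabla\phi|^2\,d\|V\|\qquad\text{for }\phi\in C^1_c(\Om).\label{stabV}
\end{gather}
The next lemma does not require $V$ to be rectifiable.

\begin{lemma}\label{local}
Let $\Gamma\subset\Om$ be a $C^2$ hypersurface. For $V$-a.e.\ $(x,T)$ with $x\in\Gamma$, $T=T_x\Gamma$ and $\bA$ is the second fundamental form of $\Gamma$. If $V$ is stationary, then the mean curvature of $\Gamma$ vanishes $\|V\|$-a.e.\ on $\Gamma$.
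\end{lemma}

\begin{proof}
Locally $\Gamma=\{d=0\}$ with $d\in C^2$ and $\nabla d\neq0$. Let $f\in C^1_c(\R)$ satisfy $f'(0)=1$, and put $f_\kappa(s)=\kappa f(s/\kappa)$. Then $|f_\kappa|\leq C\kappa$, and $f'_\kappa\to\mathbf 1_{\{0\}}$ boundedly as $\kappa\to0$. Taking $X=\phi f_\kappa(d)\nabla d$ in \eqref{firstvar} and letting $\kappa\to0$, we get $\int_{\{d=0\}}\phi|T\nabla d|^2\,dV=0$. This is the first assertion.

Next fix $a,b\in\R^n$ and let $y(x,T)=b\cdot T\nabla d(x)$. Lemma~\ref{basic}(b), with $Y=\phi f_\kappa(y)Ta$ and $\phi\in C_c^1(G(\Om))$, gives
\[
\Big|\int\phi f_\kappa'(y)\,\nabla_{Pa}\big[y(x,P(x))\big]\,\rho\,dx\Big|\leq C\kappa .
\]
Differentiating $y=b\cdot\nabla d-(b\cdot\nu)(\nu\cdot\nabla d)$, we find
\[
\nabla_{Pa}\big[y(x,P(x))\big]=\nabla^2d(Pa,Pb)+\bA_i(a,b)\cdot\nabla d+\bA_i(a,P\nabla d)\cdot b .
\]
Let $i\to\infty$ and then $\kappa\to0$. It follows that $\bA(a,b)\cdot\nabla d=-\nabla^2d(Ta,Tb)$ holds $V$-a.e.\ on $\{T\nabla d=0\}$. This is the second assertion.

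Finally, $T$ is determined by $x$ over $\Gamma$. If $V$ is stationary, \eqref{firstvar} therefore implies $\tr\bA+\bk_\infty=0$ a.e.\ over $\Gamma$. The two terms are orthogonal, so $\tr\bA=0$ there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propA}]
By Lemma~\ref{integral}, $S_I$ is integral and $\delta S_I$ is absolutely continuous with respect to $\|S_I\|$. Also $\|S_I\|\leq C\|V\|$ by \eqref{level}. If $V$ is stationary, Theorem~\ref{menne} and Lemma~\ref{local} show that the generalized mean curvature of $S_I$ vanishes a.e. Hence $\delta S_I=0$.
\end{proof}

\section{Structural condition and stability}\label{structure}

In this section $V$ is stationary and $S$ is a finite sum of the $S_I$. We prove Proposition~\ref{propB}. The basic fact is that level curves of $u_i$ in a two-dimensional plane do not cross.

Let $\Pi\subset\R^n$ be a two-dimensional subspace and $\pi$ the orthogonal projection onto it. Write $\Pi_y=\Pi+y$ for $y\in\Pi^\perp$. For a hyperplane $T$ with unit normal $\nu$, put $J(T)=|\pi\nu|$.

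\begin{lemma}\label{slices}
Let $\Phi\in C^1_c(G(\Om))$ be supported in $\{J>0\}$. Let either $m_i\equiv1$, or $m_i=\eta(u_i)\chi(q_i)$ with $K,\chi$ as in Section~\ref{single} and $\eta\in C^1_c(\operatorname{int}K)$. Then the functions
\[
g_i(y)=\int_{\Pi_y\cap\Om}\Phi\,m_i\,\rho_i\,d\Hm^2
\]
form a precompact sequence in $L^1(\Pi^\perp)$.
\end{lemma}

\begin{proof}
For $a\in\Pi^\perp$, the vector $Y=a-J^{-2}(a\cdot\nu)\pi\nu$ is orthogonal to $\nu$, and its component in $\Pi^\perp$ is $a$. Hence for $\zeta\in C^1_c(\Pi^\perp)$,
\[
\int g_i\,\partial_a\zeta\,dy=-\int\zeta(y)\dv(m_i\rho_i\Phi Y)\,dx .
\]
Since $Y\cdot\nabla u=0$, Lemma~\ref{basic}(b) and \eqref{onD} bound the divergence by $C(1+\bB)\rho$. So the $g_i$ are bounded in $BV$, and they are supported in a fixed compact set.
\end{proof}

\begin{lemma}\label{arcs}
Let $U$ be a ball with closure in $\Om$, $\ell\subset\Pi$ a line, and $\beta\in C^1(G(\Om);[0,1])$. Assume that:
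\begin{itemize}
\item[(i)] if $x\in\overline U$ and $\beta(x,T)<1$, then $J(T)\geq\frac12$ and the angle between $T\cap\Pi$ and $\ell$ is at most $\pi/4$;
\item[(ii)] $S(\{(x,T)\in\spt\nabla\beta:x\in\overline U\})=0$.
\end{itemize}
Let $0\leq\Phi\in C^1_c(G(U))$ with $\beta=0$ on $\spt\Phi$, and let $g$ be the density of the image of the measure $\Phi S$ in $\Pi^\perp$. Then for all $y\in\{g>0\}$ outside a set whose measure tends to zero as $i\to\infty$, $\Pi_y\cap U$ contains a $C^1$ arc with the following properties. Both its ends lie on $\partial U$; along it $u_i$ is constant, $\nabla u_i\neq0$ and $\beta(x,P_i)<1$; and $\Phi(x,P_i)>0$ at some point of it.
\end{lemma}

\begin{proof}
It suffices to treat $S=S_I$. Take $K\subset I$, $\chi$, $D$ as in Section~\ref{single}, and $0\leq\eta\in C^1_c(\operatorname{int}K)$ with $\int\eta\sqrt{2W}=1$. Define $g_i$ as in Lemma~\ref{slices} with $m_i=\eta(u_i)\chi(q_i)$. By that lemma, \eqref{level} and \eqref{badq}, $g_i\to g$ in $L^1$.

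On $D$ put $b=\beta(x,P)+1-\chi(q)$, and let $R=U\cap D\cap\{b<1\}$. By (i), for $t\in K$ each component of $\{u=t\}\cap R\cap\Pi_y$ is a graph over an interval of $\ell$, of length at most $\sqrt2\operatorname{diam}U$. By the implicit function theorem, each of its ends lies on $\partial U$ or in $\{b=1\}$.

Suppose that $\Pi_y$ contains no arc of the required kind. Then $b$ varies from $0$ to $1$ along every component which meets $\{\Phi>0,\ |q|\leq\delta\}$. So the length of such a component is at most $C\int|\nabla b|\,ds$, the integral being taken along it. Now $|\nabla b|\leq C(1+\bB)\mathbf 1_N$, where
\[
N=U\cap\{u\in K\}\cap\big(\{(x,P)\in\spt\nabla\beta\}\cup\{|q|\geq\delta\}\big).
\]
Sum over the components and integrate in $t$. On $R$ the quantities $\rho$, $|\nabla u|$ and $|\pi\nabla u|$ are comparable, so the co-area formula in $\Pi_y$ yields
\[
g_i(y)\leq C\int_{\Pi_y\cap N}(1+\bB)\rho\,d\Hm^2 .
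\]
By (ii), \eqref{level}, \eqref{badq} and Lemma~\ref{SZ}, the right hand side tends to zero in $L^1(\Pi^\perp)$. As $g_i\to g$ in $L^1$, the set of such $y$ in $\{g>0\}$ has measure tending to zero.
\end{proof}

\begin{proof}[Proof of $({\mathcal S}3)$]
Suppose that near a singular point, say $0$, $\spt\|S\|$ consists of $C^{1,\alpha}$ hypersurfaces $\Sigma_1,\dots,\Sigma_k$ which meet only along a common boundary $L\ni0$. As in the proof of \cite[Theorem~2.1]{TW}, stationarity and the Hopf boundary point lemma imply that $k\geq3$ and that the tangent half-hyperplanes at $0$ are distinct. So the tangent hyperplanes $T_j=T_0\Sigma_j$ are not all equal, and we may assume $T_1\neq T_2$. Let $\Pi=(T_0L)^\perp$, so that $J(T_j)=1$.

Choose $\gamma>0$ small, so that in particular any two distinct $T_j$ are at least $7\gamma$ apart. Choose $r$ so small that the tangent planes of $\Sigma_j$ in $\overline{B_r}$ lie within $\gamma$ of $T_j$. For $j=1,2$ apply Lemma~\ref{arcs} with $U=B_r$, $\ell=T_j\cap\Pi$ and the following functions. The function $\beta$ depends only on $T$, vanishes for $|T-T_j|\leq2\gamma$, and equals $1$ for $|T-T_j|\geq3\gamma$. The function $\Phi$ is supported in $\{|x|<\gamma r,\ |T-T_j|<2\gamma\}$ and is positive on $\{|x|\leq\gamma r/2,\ |T-T_j|\leq\gamma\}$.

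Since $S$ has density at least $1$ on $\Sigma_j$, in both cases $g>0$ a.e.\ on $\{|y|<\gamma r/4\}$ if $r$ is small. So for large $i$ a single plane $\Pi_y$ contains both arcs. They pass through $B_{\gamma r}$, they end on $\partial B_r$, and their directions are within $C\gamma$ of the two different lines $T_1\cap\Pi$ and $T_2\cap\Pi$. If $\gamma$ is small, they intersect. At a point of intersection $P_i$ lies within $3\gamma$ of both $T_1$ and $T_2$, which is impossible.
\end{proof}

Let $\Sigma=\reg S$, a smooth minimal hypersurface, and let $z=\dist(\cdot,\spt\|S\|)$. The inequality \eqref{stabV} does not give $({\mathcal S}2)$ directly, because $V_0$ and the other interfaces may accumulate on $\Sigma$. We first show that they do not cross it.

\begin{lemma}\label{flux}
Each point of $\Sigma$ has a neighbourhood $O$ such that
\[
\lim_{h\to0}\frac1h\int_{\{x\in O,\ h\leq z\leq2h\}}|T\nabla z|^2\,dV=0 .
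\]
\end{lemma}

\begin{proof}
Let the point be $0$, with $T_0\Sigma=\{x_n=0\}$. In this proof $z$ denotes the signed distance to $\Sigma$. Choose $U=B_r$ so small that $z$ is smooth and $\nabla z$ is close to $e_n$ on $\overline U$. Fix $j<n$ and a small $h>0$. Let $\Pi$ be spanned by $e_j$ and $e_n$, and let $\ell=\R e_j$.

We apply Lemma~\ref{arcs}. Take $\beta=0$ near the set $\{(x,T_x\Sigma):x\in\Sigma\cap\overline U\}$, and $\beta=1$ unless $|z|<h/2$ and $T$ is close to $T_0\Sigma$. Take $\Phi$ supported over $B_{3r/4}$ and positive at $(x,T_x\Sigma)$ for $x\in\Sigma\cap B_{r/2}$. For $|y|<r/4$ outside a set $\mathcal Y_i$ whose measure tends to zero, we obtain a level curve of $u_i$ in $\Pi_y\cap\{|z|<h/2\}$ which is a graph over an interval containing $\{|x_j|\leq r/2\}$. On $\Pi_y\cap B_{r/4}$ define $\varsigma=1$ above this curve and $\varsigma=-1$ below it. Then $\varsigma=\operatorname{sign}z$ where $|z|\geq h/2$.

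Put $\tau=\nu_ne_j-\nu_je_n$ and $s=\tau\cdot\nabla z$, where $\nu_j,\nu_n$ now denote components of $\nu$. Choose smooth functions as follows.
\begin{itemize}
\item $\phi\geq0$ has compact support in $B_{r/4}$ and equals $1$ on $O=B_{r/8}$.
\item $\zeta$ is even and non-increasing on $[0,\infty)$, equals $1$ on $[0,h/2]$ and $0$ on $[3h,\infty)$, and satisfies $|\zeta'|\geq1/(2h)$ on $[h,2h]$.
\item $\Psi$ is odd, vanishes for $|s|\leq\kappa$, equals $s$ for $|s|\geq2\kappa$, and satisfies $0\leq\Psi'\leq3$.
\end{itemize}
The field $Y=\phi\,\zeta(z)\Psi(s)\tau$ is even in $\nu$, lies in $\Pi$, and is orthogonal to $\nu$. So it is tangent to the level curve, and
\[
\int_{\Pi_y}\varsigma\dv(\rho Y)\,d\Hm^2=0\qquad\text{for }y\notin\mathcal Y_i .
\]
By Lemma~\ref{basic}(b),
\[
\big|\dv(\rho Y)-\phi\,\zeta'(z)\Psi(s)s\,\rho\big|\leq C(1+\bB)\rho\,\mathbf 1_{\{|z|\leq3h,\ |s|\geq\kappa\}},
\]
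where $C$ does not depend on $h$ or $\kappa$. Also $\varsigma\zeta'(z)=-|\zeta'(z)|$.

Now integrate over $y\notin\mathcal Y_i$. Since $J\geq|s|$, Lemma~\ref{slices} applies to $\phi|\zeta'(z)|\Psi(s)s$ with $m_i\equiv1$. It shows that the planes with $y\in\mathcal Y_i$ contribute $o(1)$ to the integral of this function against $\rho\,dx$. Letting $i\to\infty$, we obtain
\[
\int\phi|\zeta'(z)|\Psi(s)s\,dV\leq C\,V\big(\{x\in\overline U,\ |z|\leq3h,\ |s|\geq\kappa\}\big)^{1/2}.
\]
By Lemma~\ref{local}, $s=0$ holds $V$-a.e.\ over $\Sigma$. So the right hand side is at most $C\|V\|(\overline U\cap\{0<|z|\leq3h\})^{1/2}$. This bound is independent of $\kappa$ and tends to zero with $h$.

Let $\kappa\to0$ and sum over $j$, writing $s_j$ for $s$. It remains to note that $|T\nabla z|^2=|\nu\wedge\nabla z|^2\leq C\sum_js_j^2$. This follows from $s_j=\nu_nz_{x_j}-\nu_jz_{x_n}$ and the identity $z_{x_n}(\nu_jz_{x_l}-\nu_lz_{x_j})=s_lz_{x_j}-s_jz_{x_l}$.
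\end{proof}

\begin{proof}[Proof of $({\mathcal S}2)$]
Suppose that $({\mathcal S}2)$ fails. Then there are a smooth connected domain $\Sigma'\subset\subset\Sigma$, a number $\lambda>0$ and a function $\psi>0$ on $\Sigma'$ with
\[
\Delta_\Sigma\psi+|A|^2\psi=\lambda\psi\ \text{ in }\Sigma',\qquad\psi=0\ \text{ on }\partial\Sigma' .
\]
We shall show that $V$ has no mass near $\Sigma'$ except on $\Sigma'$ itself.

Let $w=\psi^a$ and $\Lambda=\psi^{a-2}$, where $a\in(1,2)$ is close to $1$. Since $\nabla\psi\neq0$ on $\partial\Sigma'$,
\[
\Delta_\Sigma w+|A|^2w=\Lambda\Big(a(a-1)|\nabla\psi|^2+\big(a\lambda-(a-1)|A|^2\big)\psi^2\Big)\geq c\Lambda
\]
for some $c>0$. Also $w+|\nabla w|+w\Lambda\leq C$ and $1+|\nabla^2w|\leq C\Lambda$. Extend $w$, $\Lambda$ and $|A|$ to a tubular neighbourhood over $\Sigma'$ by making them constant along normals. Put $t=z/w$ and $O=\{t<t_0\}$, where $t_0>0$ is small.

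For a hyperplane $T$ write $\Delta_T=\tr(T\nabla^2)$ and $g=|T\nabla z|$. In $O\cap\{z>0\}$ we have $\nabla^2z\,\nabla z=0$ and $\nabla^2w(\nabla z,\nabla z)=0$. Since $\Sigma$ is minimal, $\Delta z=-|A|^2z+O(z^2)$. Therefore
\[
\Delta_Tz=-|A|^2z+O(z^2+g^2),\qquad\Delta_Tw=\Delta_\Sigma w+O\big((z+g)\Lambda\big).
\]
Using $z\leq Ct_0$ and Young's inequality, we get for small $t_0$
\[
w\Delta_Tz-z\Delta_Tw\leq-\tfrac{3c}4z\Lambda+C(w+z\Lambda)g^2 .
\]
From $\nabla z=w\nabla t+t\nabla w$ we have $g^2\leq2w^2|T\nabla t|^2+Ct^2$. Moreover $w+z\Lambda\leq C$ and $(w+z\Lambda)t^2=zt+z\Lambda t^2\leq Ct_0z\Lambda$. After decreasing $t_0$ again,
\begin{equation}\label{barrier}
w\Delta_Tz-z\Delta_Tw\leq-\tfrac c2z\Lambda+C_1w^2|T\nabla t|^2\qquad\text{in }O\cap\{z>0\}.
\end{equation}

Let $\Theta(t)=e^{-C_1t}((t_0-t)^+)^2$, so that $\Theta'\leq-C_1\Theta$. Since $w\nabla z-z\nabla w=w^2\nabla t$, the field $X=\Theta(t)(w\nabla z-z\nabla w)$ satisfies
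\[
\dv_TX=\Theta'w^2|T\nabla t|^2+\Theta\,(w\Delta_Tz-z\Delta_Tw)\leq-\tfrac c2\Theta z\Lambda
\]
by \eqref{barrier}. Let $\vartheta\geq0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. On the support of $\vartheta(z/h)X$ we have $w\geq h/t_0$, so this field is $C^1$ and has compact support. Stationarity of $V$ gives
\[
\frac c2\int\vartheta(z/h)\,\Theta z\Lambda\,d\|V\|\leq C\int_{\{x\in O,\ h\leq z\leq2h\}}\Big(\frac{g^2}h+1\Big)\,dV .
\]
By Lemma~\ref{flux} and the compactness of $\overline{\Sigma'}$, the right hand side tends to zero with $h$. Hence $\|V\|(O\cap\{z>0\})=0$.

By the constancy theorem, $V=\theta|\Sigma'|$ in $O$ for a constant $\theta$, and $\theta>0$ by \eqref{decomp}. Given $\phi\in C^1_c(\Sigma')$, extend it to a function in $C^1_c(O)$ which is constant along normals near $\Sigma'$. Then \eqref{stabV} and Lemma~\ref{local} give $\int_{\Sigma'}|A|^2\phi^2\leq\int_{\Sigma'}|\nabla\phi|^2$. This contradicts $\lambda>0$, and the proof of Proposition~\ref{propB} is complete.
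\end{proof}

\section{Two examples}\label{examples}

The first example shows that stationarity of $V$ cannot be omitted from Theorem~\ref{main}. The second shows that $V_0$ cannot be omitted from \eqref{decomp}. Either one shows that Theorem~\ref{finite} fails without (A4).

\noindent{\bf A spherical limit-interface.} Let $n\geq3$. Choose a smooth $W\geq0$ with zeros exactly at $\pm1$, with $W''(-1)>0$ and $W'>0$ on $(-1,0]$, and with non-degenerate local minima $t_i\uparrow1$ such that $W>W(t_i)$ on $[0,t_i)$. For instance, $W$ may equal $e^{-1/(1-t)}(2+\sin(1-t)^{-2})$ just to the left of $1$.

Apply \cite[Theorem~1]{BL} to the nonlinearity $s\mapsto W'(t_i-s)$, set equal to zero for $s\geq t_i+1$. This gives a radially increasing solution $v_i$ of $\Delta v_i=W'(v_i)$ on $\R^n$, with $v_i>-1$ and with limit $t_i$ at infinity. The function $W(v_i)-\frac12(v_i')^2$ increases from $W(v_i(0))$ to $W(t_i)$. Hence $v_i(0)\to-1$, and the radius $R_i$ at which $v_i$ vanishes tends to infinity.

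Put $\e_i=1/R_i$, $u_i(x)=v_i(R_i|x|)$ and $\Om=B_{1/2}(e_1)$. Since $\partial_1u_i>0$ on $\Om$, $u_i$ is stable there. Since $\Delta(v_i+1)\geq c(v_i+1)$ in $B_{R_i}$, $p_i$ is exponentially small at $|x|=1/4$. Further,
\[
0\leq\partial_rp_i=\frac{(n-1)\rho_i}{r},\qquad\rho_i\leq C\partial_ru_i .
\]
So $p_i$ and $\int\rho_i\,dx$ are bounded on $\Om$, and (A2) holds. By \eqref{unif} with $t=0$, $S_{(-1,1)}$ is the unit sphere in $\Om$ with multiplicity one.

\noindent{\bf A diffuse limit.} Let $\Om=(0,1)^2$ and let $N$ be a positive integer. Choose a domain containing $\Om$ in which the horizontal segments at heights $j/N$, $0<j<N$, cross $\Om$ and end orthogonally on strictly concave boundary arcs. For the potential $(1-t^2)^2$, the construction of \cite{KS} gives local minimizers with values in $[-1,1]$ whose energy concentrates on these segments with multiplicity one.

Now let $W\geq0$ be smooth. Suppose that on a sequence of gaps $I_k$, shrinking to a point, it is a multiple of an affine copy of this quartic, and that $\sigma_{I_k}=1/N_k$ with integers $N_k\to\infty$. Transplant the above solutions, with $N=N_k$, to the range $\overline{I_k}$, and take $\e_k$ sufficiently small. Then (A1)--(A3) hold, $\|V\|$ is Lebesgue measure, and $V$ is stationary with horizontal tangent lines. All the $S_I$ vanish, so $V=V_0$.

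The same construction shows that a regularity theory for $V_0$ would have to treat double-well solutions with an unbounded number of layers. We do not know such a theory in general dimensions.

\end{document}
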